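\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{theoremprime}{Theorem A$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\op}{\operatorname}
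\newcommand{\SL}{\op{SL}(2,\C)}
\newcommand{\MS}{\op{SS}}

\begin{document}
\title{On the sheaf-theoretic $\op{SL}(2,\C)$ Floer homology of knots in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for any knot in a closed oriented $3$-manifold, the sheaf-theoretic Floer groups $\HP^*_\tau$ of C\^ot\'e and Manolescu form a local system away from a finite set of algebraic values of the parameter $\tau$. This categorifies a theorem of C\^ot\'e and Neithalath and confirms a picture which they proposed. Conversely, every algebraic number is an exceptional value for some knot. We also prove a connected sum formula for the Euler characteristic which holds in all closed oriented $3$-manifolds and for all $\tau\neq\pm2$. Two questions of C\^ot\'e and Manolescu are thereby answered in full.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}

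Let $K$ be an oriented knot in a closed, connected, oriented $3$-manifold $Y$. Let $\X_{irr}(K)$ be the scheme of irreducible $\SL$ characters of $\pi_1(Y-K)$, and let $p:\X_{irr}(K)\to\C$ be the trace of the meridian. For $\tau\in(-2,2)$, C\^ot\'e and Manolescu \cite{CM} constructed a perverse sheaf $P^\bullet_\tau(K)$ of abelian groups on the fiber $\X^\tau_{irr}(K)$ of $p$. Its hypercohomology $\HP^*_\tau(K)$ is a knot invariant, whose Euler characteristic $\chi_\tau(K)$ is the $\tau$-weighted $\SL$ Casson--Lin invariant. They asked whether $\HP^*_\tau(K)$ is independent of $\tau$ for generic $\tau$ \cite[Question 1.5]{CM}. They proved this when the character scheme is reduced and one-dimensional, and for certain connected sums.

C\^ot\'e and Neithalath \cite{CN} extended the construction to all $\tau\in\C-\{\pm2\}$. Their main theorem \cite[Thm.\ A]{CN} says that the integer $\chi_\tau(K)$ is constant outside a finite set. Our first result gives the same conclusion for the groups, and indeed for the perverse sheaves themselves.

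\begin{theoremletter}\label{thm:A}
For every knot $K\subset Y$ there are a finite set $\cE\subset\Qbar$ containing $\pm2$ and an algebraically constructible complex $\cP$ of sheaves of abelian groups on $p^{-1}(\C-\cE)$ with the following properties, for all $\tau\in\C-\cE$.
\begin{itemize}
\item[(i)] The restriction of $\cP$ to $\X^\tau_{irr}(K)$ is isomorphic to $P^\bullet_\tau(K)$.
\item[(ii)] There are a disk $\Omega\ni\tau$ and a homeomorphism $p^{-1}(\Omega)\cong\X^\tau_{irr}(K)\times\Omega$ over $\Omega$ under which $\cP$ is the pullback of $P^\bullet_\tau(K)$.
\end{itemize}
In particular, $R^kp_*\cP$ is a local system on $\C-\cE$ with stalks $\HP^k_\tau(K)$, and the graded group $\HP^*_\tau(K)$ is independent of $\tau\in\C-\cE$ up to isomorphism.
\end{theoremletter}

This answers \cite[Question 1.5]{CM} for all knots, and it justifies the following notation.

\begin{definition}
We write $\HP^*_{gen}(K)$ for the isomorphism class of $\HP^*_\tau(K)$ for $\tau\notin\cE$.
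\end{definition}

Theorem~\ref{thm:A} names values of $\tau$ which are generic for all knots at once, namely the transcendental ones. Our second result says that there are no others.

\begin{theoremletter}\label{thm:B}
Let $\tau\in\C-\{\pm2\}$. Then $\HP^*_\tau(K)\cong\HP^*_{gen}(K)$ for all knots $K\subset Y$ if and only if $\tau$ is transcendental.
\end{theoremletter}

The knots which we construct for algebraic $\tau$ lie in rational homology spheres. We do not determine which exceptional values occur for knots in $S^3$.

C\^ot\'e and Manolescu also asked whether $\chi_\tau$ is additive under connected sums of knots in $S^3$ for every $\tau\in(-2,2)$ \cite[Question 1.6]{CM}. Additivity is proved in \cite[Thm.\ B]{CN} for knots in integral homology spheres and generic $\tau$; the values coming from roots of the Alexander polynomials are left open. We remove both restrictions. Let $h(Y)$ be the order of $H_1(Y;\Z)$ if this group is finite, and let $h(Y)=0$ otherwise. As in \cite{CN}, the numbers $\chi_{\pm2}(K)$ are defined using the Behrend function; see Section~\ref{sub:behrend}.

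\begin{theoremletter}\label{thm:C}
For any knots $K_1\subset Y_1$ and $K_2\subset Y_2$ and any $\tau\in\C-\{\pm2\}$,
\[
\chi_\tau(K_1\#K_2)=h(Y_2)\,\chi_\tau(K_1)+h(Y_1)\,\chi_\tau(K_2).
\]
For knots in $S^3$ and $\tau=\pm2$, we have instead
\[
\chi_\tau(K_1\#K_2)=\chi_\tau(K_1)+\chi_\tau(K_2)-\chi_\tau(K_1)\chi_\tau(K_2).
\]
\end{theoremletter}

The trefoil has $\chi_{\pm2}=1$. Hence $\chi_\tau$ is additive on knots in $S^3$ exactly when $\tau\neq\pm2$. The first formula resembles one of Boden and Curtis for the $\SL$ Casson invariant of closed $3$-manifolds \cite[Thm.\ 3.1]{BC}.

\subsection{A constructible sheaf of Floer groups}

In \cite[Secs.\ 1.2 and 2.1]{CN} it is proposed that the groups $\HP^*_\tau(K)$ should be the stalks of a constructible complex, obtained by gluing vanishing cycles on the whole character scheme and pushing forward. Theorem~\ref{thm:A} carries this out over $\C-\cE$. Extending $Rp_*\cP$ by zero and adding finitely many skyscrapers gives the statement proposed there.

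\begin{corollary}
For every knot $K\subset Y$ there is an algebraically constructible complex on $\C-\{\pm2\}$ which extends $Rp_*\cP$ and whose stalk at each point $\tau$ has cohomology $\HP^*_\tau(K)$.
\end{corollary}

Example~\ref{ex:eight} shows that one cannot in general attach the exceptional stalks in a less trivial way. We build $\cP$ from a Heegaard splitting, and we do not address whether its monodromy is independent of that choice.

\subsection{Summary of the proofs}

We deduce Theorem~\ref{thm:A} from a general statement about Lagrangian intersections. Let $B$ be a smooth connected quasi-projective variety. A \emph{Lagrangian family} over $B$ consists of
\begin{itemize}
\item a smooth morphism $S\to B$ of quasi-projective varieties, with a holomorphic relative $2$-form which is symplectic on each fiber;
\item closed subvarieties $L_0,L_1\subset S$, smooth over $B$, with Lagrangian fibers;
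\item holomorphic square roots of the relative canonical bundles $K_{L_0/B}$ and $K_{L_1/B}$.
\end{itemize}
Let $p:Z\to B$ be the scheme-theoretic intersection $L_0\cap L_1$. Each fiber $Z_b$ carries a perverse sheaf $P_b$, by \cite{Bussi,BBDJS}.

\begin{theoremprime}
For any Lagrangian family there are a dense Zariski open set $B^\circ\subset B$ and an algebraically constructible complex $\cP$ on $p^{-1}(B^\circ)$ such that $\cP[\dim B]$ is perverse, $\cP|_{Z_b}\cong P_b$ for all $b\in B^\circ$, and the pair $(p^{-1}(B^\circ),\cP)$ is topologically locally trivial over $B^\circ$. If $L_0\to B$ and $Z\subset L_0$ are defined over $\Qbar$, then $B^\circ$ can be chosen to be defined over $\Qbar$.
\end{theoremprime}

The difficulty is that $P_b$ is glued from transcendental functions on small open subsets of a noncompact space. A genericity argument in each chart would therefore not produce a Zariski open subset of $B$. We show that a single algebraic object, the normalized blow-up of $L_0$ along $Z$, controls the microsupport of the vanishing cycles in all charts at once. As in \cite{CN}, Verdier's stratification theory \cite{Verdier} then supplies $B^\circ$. The local estimates adapt classical ideas of Teissier \cite{Teissier}, L\^e--Mebkhout \cite{LM} and Ginzburg \cite{Ginzburg}.

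A different relative version of $P_b$ was recently constructed by Khan, Kinjo, Park and Safronov \cite{KKPS}. They attach to a relative d-critical structure a functor from sheaves on $B$ to sheaves on $Z$, compatible with smooth pullback and finite pushforward in $B$. Our concern is with restriction to fibers and with local triviality, and we do not use their construction.

Theorems~\ref{thm:B} and \ref{thm:C} rest on a local model. Once the holonomy of the meridian is fixed, the representation scheme near a diagonal representation is the critical locus of a circle-invariant function. Theorem~\ref{thm:C} then follows from an argument of Behrend and Fantechi \cite{BF} and the bending action used in \cite{CM,CN}. For Theorem~\ref{thm:B} we construct a knot $K$ for which this function is $x^2y^2$ at a prescribed algebraic value of $\tau$. The mod $2$ Floer cohomology of $K\#K\#K$ is then nonzero in degree $1$ at that value, while Artin's vanishing theorem rules this out for generic $\tau$.

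\section{Context and background material}

Sheaves are taken in the analytic topology, with coefficients in $\Z$ unless stated otherwise.

\subsection{The perverse sheaf of a Lagrangian intersection}\label{sub:bussi}

Let $L_0,L_1$ be Lagrangians of dimension $n$ in a complex symplectic manifold $S$, equipped with square roots $K_{L_i}^{1/2}$, and let $Z=L_0\cap L_1$. A \emph{chart} is a symplectic identification of an open subset of $S$ with a neighborhood of the zero section in $T^*U$, where $U\subset L_0$ is open, which is the identity on $U$ and takes $L_1$ to the graph of $df$ for a holomorphic function $f$. Thus $Z\cap U=\op{Crit}(f)$ as complex spaces. We require that $f$ vanish at the points of $Z\cap U$, and we refer to a chart by its function. Put
\[
\cV_f=\phi_f(\Z_U)[n-1]\big|_{Z\cap U},
\]
where $\phi_f$ is the vanishing cycle functor. This is a perverse sheaf, and $\mathcal H^i(\cV_f)_z=\widetilde H^{i+n-1}(\op{MF}_f(z))$, where $\op{MF}_f(z)$ is the Milnor fiber.

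The projection $T^*U\to U$ identifies $K_{L_1}$ with $K_{L_0}$ along $Z\cap U$. Hence it identifies the square of $o=K_{L_0}^{1/2}\otimes K_{L_1}^{1/2}$ with $K_{L_0}^{\otimes2}$. Let $Q_f\to Z\cap U$ be the double cover of isomorphisms $o\to K_{L_0}$ whose square is this identification.

\begin{theorem}[{\cite{Bussi}, \cite[Thms.\ 5.4 and 6.9]{BBDJS}}]\label{thm:bussi}
There is a Verdier self-dual perverse sheaf $P$ on $Z$, with an isomorphism $P|_{Z\cap U}\cong\cV_f\otimes_{\Z/2}Q_f$ for each chart, having the following property. Let $f,g$ be charts, and let $\Phi$ be a locally defined biholomorphism of $L_0$ which is the identity on the complex space $Z$ and satisfies $g\circ\Phi=f$. Then the automorphism of $K_{L_0}|_Z$ induced by $\Phi$ carries $Q_f$ to $Q_g$. The transition isomorphism $\cV_f\otimes Q_f\to\cV_g\otimes Q_g$ is the tensor product of this map with the isomorphism $\cV_f\to\cV_g$ induced by $\Phi$.
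\end{theorem}

Indeed, Bussi shows that $Z$ is an oriented d-critical locus in the sense of Joyce \cite{Joyce}, with the functions $f$ as critical charts. The stated property is the compatibility of $P$ with embeddings of critical charts, in the case of codimension zero.

\subsection{The construction of $\HP^*_\tau$}\label{sub:construction}

Choose a Heegaard splitting $U_0\cup_\Sigma U_1$ of the knot exterior $E_K$ as in \cite[Sec.\ 3]{CM}. The surface $\Sigma$ has genus $g\geq6$ and two boundary circles $c_1,c_2$, which are meridians. The group $\pi_1(U_i)$ is a quotient of $\pi_1(\Sigma)$, and it is free on a meridian and $g$ further generators.

For $\tau\neq\pm2$, let $X^\tau_{irr}(\Sigma)$ be the variety of irreducible characters with trace $\tau$ on $c_1$ and $c_2$. The cup product on parabolic cohomology makes it a complex symplectic manifold. The subvarieties $X^\tau_{irr}(U_i)$ are Lagrangians with intersection $\X^\tau_{irr}(K)$, and $P^\bullet_\tau(K)$ is the perverse sheaf of Theorem~\ref{thm:bussi}. (The square roots are unique up to isomorphism, as we recall in Section~\ref{sub:proofA}.) It is independent of the splitting by \cite[Sec.\ 3]{CM} and \cite[Sec.\ 5]{CN}.

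\subsection{Fixing the meridian}\label{sub:framed}

Let $\tau=m+m^{-1}\neq\pm2$, and let $\mu\in\pi_1(E_K)$ be a meridian. We write $R(K)$ for the affine scheme of representations $\rho:\pi_1(E_K)\to\SL$ with $\rho(\mu)=\op{diag}(m,m^{-1})$. The diagonal torus $T\cong\C^*$ of $\op{PGL}(2,\C)$ acts on it by conjugation, scaling the two off-diagonal entries with weights $\pm1$. We use the following elementary facts.
\begin{itemize}
\item A point of $R(K)$ is reducible if and only if it is upper or lower triangular. In that case its orbit closure contains a diagonal representation.
\item The action is free away from the set $A(K)$ of diagonal representations. We identify $A(K)$ with the set of characters $\alpha:H_1(E_K)\to\C^*$ such that $\alpha(\mu)=m$.
\item The irreducible locus $R_{irr}(K)$ is a principal $T$-bundle over $\X^\tau_{irr}(K)$, because the scheme of matrices of trace $\tau$ in $\SL$ is $\op{PGL}(2,\C)/T$.
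\item By van Kampen's theorem, $R(K_1\#K_2)=R(K_1)\times R(K_2)$.
\end{itemize}
The Zariski tangent space $T_\rho R(K)$ consists of the $\mathfrak{sl}_2$-valued cocycles which vanish on $\mu$. Since $m^2\neq1$, at $\alpha\in A(K)$ this gives
\begin{equation}\label{eq:tangent}
T_\alpha R(K)=H^1(Y;\C)\oplus H^1(E_K;\C_{\alpha^2})\oplus H^1(E_K;\C_{\alpha^{-2}}),
\end{equation}
with weights $0$, $1$ and $-1$ respectively.

\begin{example}\label{ex:small}
The trefoil group is $\langle a,b\mid aba=bab\rangle$. If $a,b$ have determinant $1$ and equal traces, then $aba-bab=(\op{tr}(ab)-1)(a-b)$ by Cayley--Hamilton. It follows that $\X^\tau_{irr}(3_1)$ is a reduced point when $\tau^2\neq3$. For the figure-eight knot, $\X^\tau_{irr}(4_1)$ is given by $y^2-(\tau^2-1)y+\tau^2-1=0$ and $y\neq2$; see \cite[Sec.\ 5.4]{CN}. When $\tau^2=3$ it consists of two reduced points.
\end{example}

\subsection{The Behrend function}\label{sub:behrend}

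Every scheme $X$ of finite type over $\C$ carries a constructible function $\nu_X$ \cite{Behrend}, which depends only on analytic germs. It is multiplicative under products, and it pulls back with the sign $(-1)^d$ under smooth morphisms of relative dimension $d$. For the critical locus of a function $f$ of $n$ variables,
\begin{equation}\label{eq:milnor}
\nu_{\op{Crit}(f)}(z)=(-1)^n\big(1-\chi(\op{MF}_f(z))\big).
\end{equation}
Let $\chi_B(X)=\sum_k k\,\chi(\nu_X^{-1}(k))$. Here $\chi$ agrees with the compactly supported Euler characteristic, and so is additive under constructible partitions \cite[Appendix]{CN}. For $\tau\neq\pm2$ we have $\chi_\tau(K)=\chi_B(\X^\tau_{irr}(K))$ by \cite[Sec.\ 2.4]{CN}. For $\tau=\pm2$ this is the definition of $\chi_\tau(K)$.

\section{Generic local triviality}

In this section we prove Theorem A$'$ and deduce Theorem~\ref{thm:A}. Fix a Lagrangian family. Let $n$ be the relative dimension of $L_0$, and let $I\subset\mathcal O_{L_0}$ be the ideal of $Z$.

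\subsection{The choice of $B^\circ$}

Let $\kappa:\widetilde L\to L_0$ be the normalized blow-up of $I$. Let $D_1,\dots,D_l$ be the irreducible components of the divisor $\kappa^{-1}(Z)$, and put $V_k=\kappa(D_k)$. These are closed irreducible subvarieties of $Z$. Embed $Z_{red}$ as an open subset of a variety $\overline Z$ which is projective over $B$.

By \cite[(2.2)]{Verdier}, $\overline Z$ has a stratification by finitely many smooth connected subvarieties which satisfies Verdier's condition (w), and for which $Z$ and all the $V_k$ are unions of strata. Let $B^\circ$ be the complement of the Zariski closure of the set of critical values of the maps from the strata to $B$. It is dense by generic smoothness.

If the data are defined over $\Qbar$, then so are the $V_k$, and we can choose $\overline Z$ over $\Qbar$. We can also choose the stratification over $\Qbar$. Indeed, fix the number and the degrees of the polynomials defining the strata. The required conditions on their coefficients are then expressed by a first order formula over the field of real algebraic numbers. This formula has a solution over $\R$, so it has a real algebraic solution by the Tarski--Seidenberg principle. With this choice $B^\circ$ is defined over $\Qbar$.

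From now on we replace $B$ by $B^\circ$. Every stratum $Z^i$ of $Z$ is then smooth over $B$, and every remaining $D_k$ dominates $B$. By Thom's isotopy lemma \cite[(4.14)]{Verdier}, applied to $\overline Z$, each $b\in B$ lies in a ball $\Omega$ over which there is a stratum-preserving homeomorphism
\begin{equation}\label{eq:trivial}
p^{-1}(\Omega)\cong Z_b\times\Omega.
\end{equation}
By a \emph{box} we mean an open set of the form $Z'\times\Omega'$ in such a trivialization, with $Z'$ connected and $\Omega'$ a ball. Boxes form a basis for the topology of $Z$. We will use the following fact \cite[Prop.\ 2.7.8]{KS}, where $Z'$ is any open subset of $Z_b$.
\begin{itemize}
\item[($*$)] Pullback along $Z'\times\Omega'\to Z'$ is fully faithful on bounded derived categories. Its essential image consists of the complexes whose cohomology sheaves are locally constant on each $\{z\}\times\Omega'$.
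\end{itemize}

\subsection{Relative charts}

Let $z\in Z$. By the Darboux--Weinstein theorem with parameters, $S$ has holomorphic coordinates $(x,y,t)$ near $z$ such that $t$ is a coordinate system on $B$, the relative symplectic form is $\sum dy_i\wedge dx_i$, and
\[
L_0=\{y=0\},\qquad L_1=\{y=\nabla f(x,t)\}.
\]
Here $f$ is holomorphic on a connected open set $U\subset L_0$, and $\nabla$ is the gradient in the variables $x$ only. The entries of $\nabla f$ generate $I$.

We may subtract from $f$ any function of $t$. Each $f(\cdot,t)$ is locally constant on its critical set, so on a box around $z$ the function $f$ equals some function $c(t)$. This function is holomorphic, because the stratum through $z$ contains a holomorphic local section of $p$ through $z$. After subtracting $c$ and shrinking $U$, we may thus assume that $f$ vanishes at all points of $Z\cap U$. We then call $f$ a \emph{relative chart}. Its restriction $f_b$ to each fiber $U_b$ is a chart in the sense of Section~\ref{sub:bussi}.

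The next lemma is a version with parameters of the comparison of critical charts in \cite{Joyce}. We prove it by Moser's method.

\begin{lemma}\label{lem:moser}
Let $f,g$ be relative charts at $z$. There is a germ $\Phi$ of a biholomorphism of $(L_0,z)$ over $B$ which is the identity on the complex space $Z$ and satisfies $g\circ\Phi=f$.
\end{lemma}

\begin{proof}
We first show that $g-f\in I^2$. All differentials in this paragraph are relative to $B$. Let $I_0,I_1$ be the ideals of $L_0,L_1$ in $S$. Let $\lambda_f,\lambda_g$ be the forms $\sum y_i\,dx_i$ of the two charts, and extend each of $f,g$ to $S$ so as to be independent of its own coordinates $y$. The closed form $\lambda_f-\lambda_g$ has coefficients in $I_0$, so it equals $dh_0$ with $h_0\in I_0^2$. Likewise $(\lambda_f-df)-(\lambda_g-dg)$ has coefficients in $I_1$, so it equals $dh_1$ with $h_1\in I_1^2$. Hence $g-f=h_1-h_0+c(t)$. Restricting to $L_0$ gives $g-f-c(t)\in I^2$. Evaluating on a local section of $p$ through $z$ gives $c=0$.

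Write $g-f=(\nabla f)^{\mathsf T}a\,\nabla f$, where $a$ is a symmetric matrix of holomorphic functions. Let $H_f,H_g$ be the Hessians in $x$. Differentiating gives $\nabla g=(1+C)\nabla f$ for a matrix $C$ with $C(z)=2H_f(z)a(z)$, and so $H_g(z)=(1+C(z))H_f(z)$. Both Hessians at $z$ have as kernel the tangent space of the fiber of $Z$. Hence $1+C(z)$ is injective on the image of $H_f(z)$. It preserves this image and induces the identity on the quotient, so it is invertible.

Choose a smooth path $s:[0,1]\to\C$ from $0$ to $1$ which avoids the finitely many zeros of $\det(1+sC(z))$. Put
\[
f_s=f+s(g-f),\qquad v_s=-(1+sC^{\mathsf T})^{-1}a\,\nabla f.
\]
Since $\nabla f_s=(1+sC)\nabla f$, we have $v_s\cdot\nabla f_s=-(g-f)$. Let $\Phi_r$ be the flow of the vertical holomorphic vector field $s'(r)v_{s(r)}$. This field vanishes at $z$, so the flow exists near $z$ for $0\leq r\leq1$, and $f_{s(r)}\circ\Phi_r=f$. The vector $(\nabla f)\circ\Phi_r$ solves a linear differential equation in $r$, so it is the product of a holomorphic matrix with $\nabla f$. Integrating the flow equation now shows that the entries of $x\circ\Phi_1-x$ lie in $I$. Take $\Phi=\Phi_1$.
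\end{proof}

\subsection{Microlocal estimates}

Let $f$ be a relative chart on $U$ which is not identically zero. Define $\Lambda_f\subset T^*U$ to be the closure of
\[
\{(q,c\,df(q)) : q\in U-Z,\ c\in\C\},
\]
where $df$ is now the full differential in $(x,t)$. The first step of the next proof is the argument behind Teissier's idealistic Bertini theorem \cite{Teissier}. The point for us is that $B$ need not be shrunk further, whatever the chart.

\begin{proposition}\label{prop:conormal}
Every covector of $\Lambda_f$ at a point of a stratum $Z^i$ is conormal to $Z^i$. No nonzero covector of $\Lambda_f$ is conormal to a fiber $U_b$.
\end{proposition}

\begin{proof}
Consider a general point of an irreducible component of $D_k\cap\kappa^{-1}(U)$. There $\widetilde L$ and $D_k$ are smooth, and $D_k$ submerses onto the dense stratum of $V_k$, and hence onto $B$. We can therefore choose coordinates $(u,w,t)$ on $\widetilde L$ with $D_k=\{u=0\}$ and $t$ pulled back from $B$. As the point is general, $I\mathcal O_{\widetilde L}=(u^e)$, and $\tilde f=f\circ\kappa$ is $u^a$ times a unit. We have $a\geq1$ since $f$ vanishes on $Z$. By the chain rule,
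\[
\partial_u\tilde f=\sum_i(f_{x_i}\circ\kappa)\,\partial_ux_i,\qquad
\partial_{t_j}\tilde f=f_{t_j}\circ\kappa+\sum_i(f_{x_i}\circ\kappa)\,\partial_{t_j}x_i.
\]
The first equation gives $a-1\geq e$. Since $\partial_{t_j}\tilde f$ is divisible by $u^a$, the second shows that $f_{t_j}\circ\kappa$ is divisible by $u^e$.

As $\widetilde L$ is normal, it follows that $f_{t_j}\circ\kappa$ lies in the invertible ideal $I\mathcal O_{\widetilde L}$ on all of $\kappa^{-1}(U)$. Dividing $df\circ\kappa$ by a local generator of this ideal thus gives a holomorphic section $\eta$ of $\kappa^*T^*U$. It vanishes nowhere, because the $f_{x_i}$ generate $I$. These sections span a line subbundle $\mathcal N\subset\kappa^*T^*U$. Since $\kappa$ is proper, the image of $\mathcal N$ in $T^*U$ is closed, and so contains $\Lambda_f$.

Return to a general point of $D_k$. The derivatives of $\tilde f$ in $w$ and $t$ are divisible by $u^{e+1}$. Hence $\eta=u^{-e}\,df\circ\kappa$ annihilates $d\kappa(TD_k)$, which is the tangent space of the dense stratum of $V_k$. The union of the conormal bundles of the strata is closed, by Whitney's condition (a). By continuity it contains the image of $\mathcal N|_{D_k}$. This proves the first assertion.

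The second assertion holds at points of $U-Z$ because $\nabla f\neq0$ there. At points of $Z$ it follows from the first, since the strata are transverse to the fibers.
\end{proof}

For any relative chart put $\cV_f=\phi_f(\Z_U)[n-1]|_{Z\cap U}$. The complex $\phi_f(\Z_U)$ is supported in $\op{Crit}(f)\subset Z$, so $\cV_f[\dim B]$ is perverse.

\begin{proposition}\label{prop:local}
The cohomology sheaves of $\cV_f$ are locally constant on each stratum. For every $b\in B$, the base change morphism $\cV_f|_{Z_b\cap U}\to\cV_{f_b}$ is an isomorphism.
\end{proposition}

\begin{proof}
Both claims are clear if $f=0$, so assume otherwise. We write $\MS$ for the microsupport of \cite{KS}, identifying the complex and real cotangent bundles by taking real parts. Let $j:\{f\neq0\}\to U$ be the inclusion. We claim that
\begin{equation}\label{eq:ss}
\MS(j_!\mathcal L)\subset\Lambda_f
\end{equation}
for every local system $\mathcal L$ on $\{f\neq0\}$, finitely generated or not. Indeed, $j_!\mathcal L$ is the increasing union over $\epsilon>0$ of the extensions by zero of $\mathcal L|_{\{|f|>\epsilon\}}$. As $f$ has no nonzero critical value, the hypersurface $\{|f|=\epsilon\}$ is smooth, and its conormal bundle lies in $\Lambda_f$. So each of these sheaves has microsupport in $\Lambda_f$. The microsupport of a filtered colimit lies in the closure of the union of the microsupports \cite[Exercise V.7]{KS}, and \eqref{eq:ss} follows.

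Let $\pi:\widetilde U\to U$ be the pullback of $\exp:\C\to\C$ along $f$, and put
\[
F=\pi_!\Z,\qquad G=R\pi_*\Z=R\mathcal Hom(F,\Z_U).
\]
Then $\MS(F)\subset\Lambda_f$ by \eqref{eq:ss}, and so $\MS(G)\subset\Lambda_f$ by \cite[Prop.\ 5.4.14]{KS}. The nearby cycle complex $\psi_f$ is the restriction of $G$ to $\{f=0\}$. Viewing all complexes on $U$, we have distinguished triangles
\[
j_!j^{-1}G\to G\to\psi_f,\qquad j_!\Z\to\Z_U\to\Z_{\{f=0\}},\qquad\Z_{\{f=0\}}\to\psi_f\to\phi_f.
\]
Since $j^{-1}G$ is a local system, these give $\MS(\phi_f)\subset\Lambda_f$. As $\phi_f$ is supported in $Z$, Proposition~\ref{prop:conormal} shows that $\MS(\phi_f)$ lies in the union of the conormal bundles of the strata. Condition (w) is equivalent to the $\mu$-condition of Kashiwara and Schapira \cite{Trotman}. The first claim therefore follows from \cite[Prop.\ 8.4.1]{KS}.

By Proposition~\ref{prop:conormal}, the inclusion $i:U_b\to U$ is non-characteristic for $G$. So $i^{-1}G\otimes i^!\Z_U\to i^!G=R\mathcal Hom(i^{-1}F,i^!\Z_U)$ is an isomorphism \cite[Props.\ 5.4.13 and 3.1.13]{KS}. Now $i^!\Z_U$ is a shift of the constant sheaf, and $i^{-1}F=(\pi_b)_!\Z$, where $\pi_b$ is the restriction of $\pi$ over $U_b$. Hence the base change morphism $i^{-1}R\pi_*\Z\to R(\pi_b)_*\Z$ is an isomorphism. Restricting to $\{f_b=0\}$ gives base change for $\psi_f$, and the third triangle gives it for $\phi_f$.
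\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem A$'$]
For a relative chart $f$, define the double cover $Q_f\to Z\cap U$ as in Section~\ref{sub:bussi}, using relative canonical bundles. Put $\cP_f=\cV_f\otimes_{\Z/2}Q_f$. Proposition~\ref{prop:local} and Theorem~\ref{thm:bussi} give isomorphisms
\begin{equation}\label{eq:fiber}
\cP_f|_{Z_b\cap U}\cong\cV_{f_b}\otimes Q_{f_b}\cong P_b|_{Z_b\cap U}\qquad(b\in B).
\end{equation}
The complexes $\cP_f$ are perverse up to a common shift, and perverse sheaves form a stack \cite[Thm.\ 10.2.9]{KS}. So we may glue them, and morphisms between them, as we would sheaves.

Let $f,g$ be relative charts. A morphism $\cP_f\to\cP_g$ over an open subset of their overlap is determined by its restrictions to the fibers. Indeed, it suffices to check this on boxes, where it follows from Proposition~\ref{prop:local} and ($*$).

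Near a point of the overlap, choose $\Phi$ as in Lemma~\ref{lem:moser}. It induces an isomorphism $\cV_f\to\cV_g$, which is compatible with the base change morphisms by their naturality. It also induces an automorphism of $K_{L_0/B}|_Z$. This carries $Q_f$ to $Q_g$, since by Theorem~\ref{thm:bussi} it does so on each fiber. We obtain a locally defined isomorphism $\theta_{gf}:\cP_f\to\cP_g$. By Theorem~\ref{thm:bussi}, its restriction to each fiber corresponds to the identity of $P_b$ under \eqref{eq:fiber}.

By the uniqueness just proved, these local isomorphisms patch together over the overlap and satisfy the cocycle condition. The $\cP_f$ therefore glue to a complex $\cP$ with $\cP[\dim B]$ perverse. The isomorphisms \eqref{eq:fiber} glue to an isomorphism $\cP|_{Z_b}\cong P_b$. The cohomology sheaves of $\cP$ are locally constant on the algebraic strata $Z^i$, so $\cP$ is algebraically constructible. Finally, ($*$) shows that $\cP$ is the pullback of $P_b$ in the trivialization \eqref{eq:trivial}.
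\end{proof}

Taking $B$ to be a point shows that every $P_b$ is algebraically constructible, including for $b\notin B^\circ$. In particular its hypercohomology is finitely generated.

\subsection{Proof of Theorem~\ref{thm:A}}\label{sub:proofA}

Let $B=\C-\{\pm2\}$ and fix a splitting as in Section~\ref{sub:construction}. Let $S$ be the locus in the smooth variety $X_{irr}(\Sigma)$ where $\op{tr}c_1=\op{tr}c_2\in B$. Along $S$, the differential of $(\op{tr}c_1,\op{tr}c_2)$ is the restriction map
\[
H^1(\Sigma;\op{Ad}\rho)\to H^1(\partial\Sigma;\op{Ad}\rho)\cong\C^2.
\]
It is onto, because $H^2(\Sigma,\partial\Sigma;\op{Ad}\rho)$ is dual to $H^0(\Sigma;\op{Ad}\rho)=0$. Hence $S\to B$ is smooth, with fibers $X^\tau_{irr}(\Sigma)$. The cup product depends holomorphically on $\rho$, so the symplectic forms of the fibers define a holomorphic relative $2$-form.

Let $L_i\subset S$ be the closed subvariety of characters which factor through $\pi_1(U_i)$. It is the free quotient by $\op{PGL}(2,\C)$ of an open subset of $\SL^g\times\{\op{tr}\neq\pm2\}$, so it is smooth over $B$. The bi-invariant volume forms of these groups, together with $d\tau$, trivialize $K_{L_i/B}$. We take the trivial square root. The fiber $X^\tau_{irr}(U_i)$ is the quotient by $T$ of the complement in $\SL^g$ of two subvarieties of codimension $g$, so it is simply connected. Its canonical bundle therefore has only one square root up to isomorphism, and our choice restricts to the one used in \cite{CM,CN}.

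We have constructed a Lagrangian family with $P_\tau=P^\bullet_\tau(K)$. By van Kampen's theorem, as in \cite[Sec.\ 2.2]{CM}, $Z$ is the part of $\X_{irr}(K)$ lying over $B$. All these schemes are defined over $\mathbb Q$. Theorem A$'$ now gives (i) and (ii), with $\cE=\C-B^\circ$. By (ii) and ($*$), the restriction of $Rp_*\cP$ to $\Omega$ is the constant complex with value $R\Gamma(P^\bullet_\tau(K))$. The last assertion follows, since $\C-\cE$ is connected. \qed

\begin{example}\label{ex:eight}
For the figure-eight knot, $Z$ is a smooth curve which is simply branched over $\tau=1$, at a point $z$. Describe $L_1$ near $z$ by a function $f(x,t)$, without normalizing its critical values. The determinant of $H_f$ has a simple zero on $Z$ at $z$, and $Q_f$ extends across $z$. The vanishing cycles of a family of Morse functions form the local system of square roots of the Hessian determinant. So $\cP$ has monodromy $-1$ around $z$, and the monodromy of $\HP^0_\tau(4_1)=\Z^2$ around $\tau=1$ has square $-1$. This agrees with the eigenvalues $\pm i$ stated in \cite[Sec.\ 1.2]{CN}. As there are no nonzero invariant vectors, any sheaf extending this local system across $\tau=1$ is the direct sum of the extension by zero and a skyscraper.
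\end{example}

\section{The exceptional values of the weight}

We now prove Theorem~\ref{thm:B}, using the notation of Section~\ref{sub:framed}.

\subsection{A local model at diagonal representations}

\begin{lemma}\label{lem:model}
Let $\tau\neq\pm2$ and $\alpha\in A(K)$. Let $V=V_0\oplus V_+\oplus V_-$ be the weight decomposition \eqref{eq:tangent} of $T_\alpha R(K)$. Then $\dim V_+=\dim V_-$, and the germ $(R(K),\alpha)$ is $S^1$-equivariantly isomorphic to the critical locus of an $S^1$-invariant holomorphic function germ $f:(V,0)\to(\C,0)$ with zero Hessian.
\end{lemma}

\begin{proof}
By Example~\ref{ex:small}, there is a knot $J\subset S^3$ such that $\X^\tau_{irr}(J)$ has a reduced isolated point $[\rho_J]$. Then $(R(K)\times T\rho_J)/T\cong R(K)$ is an open subscheme of $\X^\tau_{irr}(K\#J)$. Let $z$ be the point corresponding to $\alpha$.

Form a splitting for $K\#J$ from splittings for $K$ and $J$, as in \cite[Sec.\ 4.2]{CN}. Its surface is $\Sigma=\Sigma_K\cup_c\Sigma_J$, where $c$ is a meridian. Consider the open subset of $S=X^\tau_{irr}(\Sigma)$ where $\rho|_{\Sigma_J}$ is irreducible and $\op{tr}\rho(c)$ is close to $\tau$. Represent its points with $\rho(c)$ diagonal and close to $\op{diag}(m,m^{-1})$. Let $T$ act by conjugating $\rho|_{\Sigma_K}$ and fixing $\rho|_{\Sigma_J}$. This is Goldman's twist flow, so it preserves the symplectic form (\cite{Goldman}; see \cite[Sec.\ 9]{AMM} for surfaces with boundary). It fixes $z$, preserves both Lagrangians $L_i$, and restricts to the given action on $R(K)$.

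Let $g$ be the genus of $\Sigma_K$. Near $z$, each $L_i$ is the product of $\SL^g$, on which $T$ acts by conjugation, with a manifold on which $T$ acts trivially. So each $T_zL_i$ has the weights $1$ and $-1$ with multiplicity $g$, and its other weights are zero. In $T_zS$, choose a common complement $C_+$ to the two $T_zL_i$ in weight $1$. Let $C_-$ be its symplectic annihilator in weight $-1$, and let $C_0$ be a common Lagrangian complement in weight $0$. Then $C_+\oplus C_0\oplus C_-$ is an invariant Lagrangian subspace transverse to both $T_zL_i$.

The Darboux--Weinstein theorem, applied equivariantly for the compact group $S^1\subset T$, now gives a chart at $z$ whose function is invariant. The equivariant Morse lemma splits this function as the sum of a nondegenerate invariant quadratic form and a function $f$ on the kernel $V$ of the Hessian. The quadratic form has equally many variables of weights $1$ and $-1$, so $\dim V_+=\dim V_-$.
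\end{proof}

\subsection{Cohomology in positive degree}

Write $\HP^*_\tau(K;\F_2)$ for the hypercohomology of $P^\bullet_\tau(K)\otimes^L\F_2$. By the universal coefficient theorem, it is determined by the graded group $\HP^*_\tau(K)$. Write $3K=K\#K\#K$.

\begin{lemma}\label{lem:artin}
If $T_\alpha R(K)=0$ for all $\alpha\in A(K)$, then $\HP^i_\tau(3K;\F_2)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
The diagonal representations are isolated points of $R(3K)=R(K)^3$. Every reducible representation has one of them in its orbit closure, and so is itself diagonal. Hence $R_{irr}(3K)$ is open and closed in $R(3K)$, and its quotient $\X^\tau_{irr}(3K)$ is affine. A perverse sheaf on an affine variety has no cohomology in positive degrees \cite[Thm.\ 10.3.8]{KS}.
\end{proof}

\begin{proposition}\label{prop:positive}
Suppose that $\alpha\in A(K)$ has $V_0=0$ and $\dim V_\pm=1$. Suppose also that $\dim T_\rho R(K)=1$ for some non-diagonal upper triangular $\rho\in R(K)$ with diagonal part $\alpha$. Then $\HP^1_\tau(3K;\F_2)\neq0$.
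\end{proposition}

\begin{proof}
By Lemma~\ref{lem:model}, near $\alpha$ the scheme $R(K)$ is the critical locus of a function $F(xy)$ on $\C^2$ with $F'(0)=0$. Its ideal is $(xF'(xy),yF'(xy))$. The orbit of $\rho$ tends to $\alpha$, along one of the axes. If $F''(0)$ were zero, the tangent spaces at the points of the axes would have dimension $2$. So $F''(0)\neq0$, and the ideal is $(x^2y,xy^2)$.

The upper and the lower triangular representations with diagonal part $\alpha$ form two closed lines $V_+$ and $V_-$ in $R(K)$, which meet at $\alpha$. By the local description and the $T$-action, their union is the support of a connected component $N$ of $R(K)$, and $N-\{\alpha\}$ is smooth. Hence
\[
W=\big(N^3\cap R_{irr}(3K)\big)/T
\]
is open and closed in $\X^\tau_{irr}(3K)$. Let $P$ be the restriction of $P^\bullet_\tau(3K)\otimes^L\F_2$ to $W$. It suffices to show that $\mathbb H^1(W;P)\neq0$.

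Give the $i$-th copy of $N$ linear coordinates $x_i$ on $V_+$ and $y_i$ on $V_-$, so that $x_iy_i=0$ at each point. A point of $N^3$ is irreducible if and only if some $x_i$ and some $y_j$ are nonzero. The map $(x,y)\mapsto(x_iy_j)$ thus identifies the topological space $W$ with the space of $3\times3$ matrices of rank one with zero diagonal. Let $W'\subset W$ be the union of the six punctured lines of matrices with only one nonzero entry. The scheme $W-W'$ is a smooth surface, on which $P=\F_2[2]$. At a point of $W'$, the germ of $W$ is that of $N\times\C$ at $(\alpha,0)$.

At such a point, split off a quadratic form from a chart and apply the Thom--Sebastiani theorem. We find that $P$ is locally $\cV_\varphi\otimes^L\F_2$, for a function $\varphi$ of three variables whose Jacobian ideal is $(x^2y,xy^2)$ in suitable coordinates. As $\varphi$ and $d\varphi$ vanish on $\{xy=0\}$, the function $\varphi$ is divisible by $x^2y^2$. The quotient is a unit, because the Jacobian ideal has elements of order three. After rescaling $x$ by a unit, we have $\varphi=x^2y^2$.

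The Milnor fiber of $x^2y^2$ at any critical point has two components, given by $xy=\pm\epsilon$. It follows that $\mathcal H^i(P)=0$ for $i<-2$, and that $\mathcal H^{-2}(P)$ is a local system of rank one on all of $W$. Over $\F_2$ such a local system is constant. Therefore $\mathbb H^{-2}(W;P)\neq0$, and by self-duality $\mathbb H^2_c(W;P)\neq0$.

The same local description shows that the cohomology sheaves of $P$ are locally constant on $W'$ and on $W-W'$. Both sets are preserved by scaling matrices by positive reals. Thus $W\cong W_1\times\R$, where $W_1$ is the compact set of matrices of norm one in $W$, and $P$ is pulled back from $W_1$, as in ($*$). We conclude that
\[
\mathbb H^1(W;P)\cong\mathbb H^1(W_1;P)\cong\mathbb H^2_c(W;P)\neq0.\qedhere
\]
\end{proof}

\subsection{Construction of the knots}

We adapt Levine's realization of Alexander polynomials by surgery (\cite{Levine}; see also \cite[Sec.\ 7.C]{Rolfsen}). Some extra care is needed, because the first homology may have torsion, and Alexander polynomials twisted by torsion characters can vanish identically \cite[Sec.\ 2]{HP}.

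\begin{lemma}\label{lem:realize}
Let $\Delta\in\Z[t^{\pm1}]$ be nonconstant, with $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)\neq0$. There are a compact connected oriented $3$-manifold $M$ with torus boundary and a basis $\mu_0,\lambda$ of $H_1(\partial M)$ such that
\begin{itemize}
\item[(i)] $H_1(M)$ is the direct sum of $\Z\mu_0$ and a finite group, and $\lambda$ is null-homologous in $M$;
\item[(ii)] the first homology of the infinite cyclic cover of $M$ is $\Z[t^{\pm1}]/(\Delta)$;
\item[(iii)] $H^1(M;\C_\beta)=0$ for all but finitely many characters $\beta:H_1(M)\to\C^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For integers $b_1,\dots,b_n$, consider the plat closure of the pure $4$-braid
\[
\sigma_2^2\sigma_3^{2b_1}\,\sigma_2^2\sigma_3^{2b_2}\cdots\sigma_2^2\sigma_3^{2b_n}\,\sigma_2^{-2n}.
\]
The first two strands form an unknot $O$, the last two form an unknot $C$, and $\op{lk}(O,C)=0$. Let $M$ be obtained from the exterior of $O$ by surgery on $C$ with framing $r=\Delta(1)$. The meridian $\mu_0$ and the longitude $\lambda$ of $O$ satisfy (i), and the finite group is generated by a meridian of $C$.

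The infinite cyclic cover of $M$ is obtained from $D^2\times\R$ by surgery on the lifts of $C$. Its first homology is therefore the quotient of $\Z[t^{\pm1}]$ by the equivariant self-linking number of $C$. If all the $b_k$ vanish, the link is trivial. Changing $b_k$ by one changes a self-crossing of $C$ whose two lobes link $O$ exactly $k$ and $-k$ times. The equivariant self-linking number is thus
\[
r+\sum_{k=1}^n\pm b_k(t^k+t^{-k}-2).
\]
We choose $n$ and the $b_k$ so that this equals $\Delta$ and $b_n\neq0$. This gives (ii).

For (iii), let $t$ and $s$ be the values of $\beta$ on the meridians of $O$ and $C$, so that $s^r=1$. Only finitely many $\beta$ have $t=1$, and the case $s=1$ follows from (ii). So fix a root of unity $s\neq1$ and let $t\neq1$. A nonzero class in $H^1(M;\C_\beta)$ gives an action of the link group on $\C$ by affine maps, with linear part $\beta$ and with no common fixed point.

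At each level between the displayed factors of the braid, let $g_1,\dots,g_4$ be the standard loops around the strands. Orient the link so that $g_2,g_3,g_4$ have linear parts $t,s,s^{-1}$. Let $\xi_i$ be the fixed point of $g_i$, and put $u=\xi_3-\xi_2$ and $v=\xi_4-\xi_3$. At the top and at the bottom $g_3g_4=1$, so $v=0$. At the top $u\neq0$, since $g_2$ and $g_3$ generate the link group; we normalize so that $u=1$ there. A full twist $\sigma_i^2$ conjugates $g_i$ and $g_{i+1}$ by $g_ig_{i+1}$, and so moves their fixed points by this affine map. We get
\[
\sigma_2^{2k}:(u,v)\mapsto\Big((ts)^ku,\ v+(1-t)\frac{(ts)^k-1}{ts-1}\,u\Big),\qquad
\sigma_3^{2b}:(u,v)\mapsto\big(u+b(s-1)v,\ v\big).
\]
The value of $v$ at the bottom is thus a Laurent polynomial in $t$. It remains to show that this polynomial is not zero.

We follow the rational function $v/u$ as $t\to\infty$. If it has a finite limit before a factor $\sigma_2^2$, then it tends to $-1/s$ after that factor. After the next factor $\sigma_3^{2b}$, it tends to $-1/(s-b(s-1))$. This limit is finite, since $b/(b-1)$ is never a root of unity for an integer $b$. So this describes the limit at every stage before the last factor $\sigma_2^{-2n}$. The final value of $v$, divided by the value of $u$ before that factor, therefore tends to
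\[
\frac1s-\frac1{s-b_n(s-1)},
\]
which is nonzero because $b_n\neq0$ and $s\neq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Transcendental numbers do not lie in $\cE$, so one direction follows from Theorem~\ref{thm:A}. For the other, let $\tau_0=m+m^{-1}\neq\pm2$ be algebraic. Let $q\in\Z[x]$ be an irreducible polynomial with root $\tau_0$, and let $M$ be given by Lemma~\ref{lem:realize} for $\Delta(t)=q(t+t^{-1})$. Note that $m^{\pm1}$ are simple roots of $\Delta$. Let $\alpha$ be a character of $H_1(M)$, trivial on the torsion subgroup, with $\alpha(\mu_0)^2=m$. Write $\C_\pm=\C_{\alpha^{\pm2}}$.

If $t-1$ acts invertibly on a $\Z[t^{\pm1}]$-module $\mathcal M$, then $H^1(M;\mathcal M)=\op{Hom}_{\Z[t^{\pm1}]}(\Z[t^{\pm1}]/(\Delta),\mathcal M)$. In particular $H^1(M;\C_\pm)$ are one-dimensional. A nonzero class $d\in H^1(M;\C_+)$ defines a non-diagonal upper triangular representation $\rho$ with diagonal part $\alpha$. We conjugate it so that $\rho(\mu_0)$ is diagonal. As $\rho(\mu_0)$ has distinct eigenvalues, $\rho$ is then diagonal on $\pi_1(\partial M)$, and $\rho(\lambda)=1$.

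We claim that $\dim H^1(M;\op{Ad}\rho)\leq1$. This is known \cite{HPS,HP}, and we recall the proof. Consider the sequence $0\to\C_+\to\C[t]/(t-m)^2\to\C_+\to0$. All three modules have $H^0=0$ and, as the root is simple, one-dimensional $H^1$. So the connecting map $H^1(M;\C_+)\to H^2(M;\C_+)$ is injective. This map is the cup product with a generator $e$ of $H^1(M;\C)$, so $e\cup d\neq0$. Now let $\mathfrak b\subset\mathfrak{sl}_2$ be the submodule of upper triangular matrices. The extension $0\to\C_+\to\mathfrak b\to\C\to0$ has as its class a nonzero multiple of $d$. Hence $H^0(M;\C)\to H^1(M;\C_+)$ is onto and $H^1(M;\C)\to H^2(M;\C_+)$ is injective, so that $H^1(M;\mathfrak b)=0$. The claim follows, since $\mathfrak{sl}_2/\mathfrak b=\C_-$.

By Poincar\'e duality, the image of
\[
H^1(M;\op{Ad}\rho)\to H^1(\partial M;\op{Ad}\rho)=\op{Hom}(H_1(\partial M),\C)
\]
is a line. So this map is injective, and a generator of its image is nonzero on at least one of the primitive classes $2\mu_0\pm\lambda$. Call that class $\mu$. Let $Y$ be the Dehn filling of $M$ along $\mu$, and let $K\subset Y$ be the core of the filling, with meridian $\mu$. Then $Y$ is a rational homology sphere and $\alpha(\mu)=m$.

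Take $\tau=\tau_0$. Then $\alpha,\rho\in R(K)$, and \eqref{eq:tangent} gives $V_0=0$ and $\dim V_\pm=1$. By the choice of $\mu$, a cocycle in $T_\rho R(K)$ is a coboundary. Since it vanishes on $\mu$, it is the coboundary of a diagonal matrix. So $\dim T_\rho R(K)=1$, and Proposition~\ref{prop:positive} gives $\HP^1_{\tau_0}(3K;\F_2)\neq0$.

On the other hand, Lemma~\ref{lem:realize}(iii) and \eqref{eq:tangent} show that Lemma~\ref{lem:artin} applies for all but finitely many $\tau$. For these values $\HP^1_\tau(3K;\F_2)=0$. Hence $\HP^*_{\tau_0}(3K)\not\cong\HP^*_{gen}(3K)$. \qed

\section{Connected sums for every value of the weight}

It remains to prove Theorem~\ref{thm:C}. The proof in \cite{CN} needs the diagonal representations to be isolated. We replace that hypothesis by the following computation, which applies an argument of Behrend and Fantechi \cite{BF} to our local model.

\begin{lemma}\label{lem:diagonal}
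Let $K\subset Y$ be any knot and let $\tau\neq\pm2$. Then $\nu_{R(K)}=(-1)^{b_1(Y)}$ on $A(K)$. The Euler characteristic of $A(K)$ weighted by $\nu_{R(K)}$ is $h(Y)$.
\end{lemma}

\begin{proof}
If $A(K)$ is nonempty, it is a torsor for $\op{Hom}(H_1(Y),\C^*)$, and so has dimension $b_1(Y)$. Take $\alpha\in A(K)$, and let $f$ and $V$ be as in Lemma~\ref{lem:model}. The germ of $A(K)$ lies in $V_0$ and has the same dimension. Hence $V_0\subset\op{Crit}(f)$, and $f$ vanishes on $V_0$. So $S^1$ acts freely on the Milnor fiber taken in an invariant ball, and this fiber has Euler characteristic zero. Since $\dim V_+=\dim V_-$, formula \eqref{eq:milnor} gives $\nu_{R(K)}(\alpha)=(-1)^{\dim V}=(-1)^{b_1(Y)}$.

If $b_1(Y)>0$, then $A(K)$ is a possibly empty disjoint union of tori of positive dimension, so $\chi(A(K))=0$. If $b_1(Y)=0$, then $\mu$ has infinite order in $H_1(E_K)$. So $A(K)$ is nonempty, and it has $|H_1(Y)|$ points.
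\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\tau\neq\pm2$, and write $X=\X^\tau_{irr}(K_1\#K_2)$ and $X_i=\X^\tau_{irr}(K_i)$. The scheme $X$ is the quotient of the irreducible locus of $R(K_1)\times R(K_2)$ by the diagonal action of $T$. The action of $T$ on the first factor alone descends to an algebraic action on $X$, which preserves $\nu_X$. It is free on the set of classes $[\rho_1,\rho_2]$ with neither $\rho_i$ diagonal, so this set contributes zero to $\chi_B(X)$. This set includes all the irreducible pairs in which both $\rho_i$ are reducible.

If one member of an irreducible pair is diagonal, then the other is irreducible. The rest of $X$ is therefore the disjoint union of $X_1\times A(K_2)$ and $A(K_1)\times X_2$. At a point of the first set,
\[
\nu_X([\rho_1,\alpha])=-\nu_{R(K_1)}(\rho_1)\,\nu_{R(K_2)}(\alpha)=\nu_{X_1}([\rho_1])\,\nu_{R(K_2)}(\alpha).
\]
By Lemma~\ref{lem:diagonal}, this set contributes $\chi_\tau(K_1)h(Y_2)$. The second set contributes $h(Y_1)\chi_\tau(K_2)$ in the same way. This proves the first formula.

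Now let $K\subset S^3$. Multiplication by the character with $\mu\mapsto-1$ exchanges $\tau=2$ and $\tau=-2$, so we take $\tau=2$. Let $R'(K)$ be the scheme of representations with $\rho(\mu)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Since $\mu$ normally generates the knot group, an irreducible representation has $\rho(\mu)\neq1$. The scheme $\{\op{tr}=2\}-\{1\}$ is smooth, and it is a single $\op{PGL}(2,\C)$-orbit with stabilizer $(\C,+)$. Hence $R'_{irr}(K)$ is a principal $(\C,+)$-bundle over $\X^2_{irr}(K)$, and $\chi_B(R'_{irr}(K))=-\chi_2(K)$.

A reducible point of $R'(K)$ is upper triangular with trivial diagonal part, because $\mu$ generates $H_1(E_K)$. It is therefore the unique abelian point. The adjoint module of this point has a filtration with trivial quotients, and a cocycle with trivial coefficients which vanishes on $\mu$ is zero. So the tangent space there vanishes, and the point is reduced and isolated. Thus
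\[
\chi_B(R'(K))=1-\chi_2(K).
\]
Since $R'(K_1\#K_2)=R'(K_1)\times R'(K_2)$, the quantity $1-\chi_2$ is multiplicative under connected sums. This is the second formula.
\end{proof}

\end{document}
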